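# Second-order asymptotics and a train of dark solitons for the defocusing Hirota equation with step-like initial data in transition regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the defocusing Hirota equation near the two outer edges of the rarefaction wave produced by step-like data. Liu, Zhang and Wang found the $t^{-1/3}$ correction to the background on one half of each transition layer, with error $O(t^{-\epsilon})$, $\epsilon<\frac23$. We obtain all terms through order $t^{-2/3}$ on the whole of both layers, for complex data and with eigenvalues allowed. At the right edge the error is $O(t^{-1})$, and the profile is always given by the Hastings–McLeod function. At the left edge the error is $O(t^{-5/6})$, and a term of order $t^{-2/3}\log t$ appears. We then continue the left-edge asymptotics into a logarithmically wider region. The rarefaction wave overshoots the critical line by a distance of order $t^{1/3}(\log t)^{2/3}$ and there breaks into a train of dark solitons, whose positions and amplitudes we compute.

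## 1. Introduction

This paper concerns the defocusing Hirota equation
$$iq_t+\alpha(q_{xx}-2|q|^2q)+i\beta(q_{xxx}-6|q|^2q_x)=0,\qquad \alpha,\beta>0,\tag{1.1}$$
with $q(x,0)=q_0(x)$ and
$$q\to c_le^{-2i\alpha c_l^2t}\ \ (x\to-\infty),\qquad q\to c_re^{-2i\alpha c_r^2t}\ \ (x\to+\infty),\qquad c_l>c_r>0.\tag{1.2}$$

**Assumption 1.1.** The function $q_0:\mathbb R\to\mathbb C$ satisfies

- (a) $(1+|x|)^8(q_0-c_l)\in L^1(\mathbb R^-)$ and $(1+|x|)^8(q_0-c_r)\in L^1(\mathbb R^+)$;
- (b) $(1+|x|)^3q_0'$ and $(1+|x|)^3q_0''$ belong to $L^1(\mathbb R)$.

This is weaker than the hypothesis of [LZW], where $q_0$ is real, satisfies (a), and has four bounded derivatives. Indeed, let $m_n$ be the $L^1$ norm of $q_0-c_j$ on $[n,n+1]$. Interpolation then bounds the $L^1$ norms of $q_0'$ and $q_0''$ there by $Cm_n^{1/2}$, and $\sum|n|^3m_n^{1/2}<\infty$ by the Cauchy–Schwarz inequality.

As in [LZW], we assume that a global solution exists and that the inverse scattering transform applies to it, in the sense stated in Section 2.1.

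### 1.1. Background

The steepest descent method of Deift and Zhou [DZ93] was applied to rarefaction waves of the defocusing NLS and mKdV equations in [FLQ, XZ]. Fan, Wang and Zhang treated the corresponding transition regions with Painlevé XXXIV parametrices [FWZ1, FWZ2]. Formal matched asymptotics for the KdV rarefaction wave are given in [LN].

The closest work is that of Liu, Zhang and Wang [LZW] on (1.1)–(1.2). They obtain a phase correction of order $t^{-1/3}$ at both outer edges and a parabolic cylinder term at the left edge. Their error is $O(t^{-\epsilon})$ with $\epsilon<\frac23$. Their analysis covers the half of each layer that faces the background and includes no discrete spectrum. For backgrounds of equal modulus, Painlevé II asymptotics were found in [WF, PC, LF].

The scale $t^{1/3}(\log t)^{2/3}$ is known from the collisionless shock region of KdV [AS, DVZ]; see [Bo] for the related Painlevé II transition. Trains of asymptotic solitons go back to Khruslov [Kh], and occur at the soliton edge of a dispersive shock wave [CG, BM, WWWX]. We know of no earlier derivation of such a train at the edge of a rarefaction wave. The collisionless shock region of [FWZ2] lies at a vacuum edge and has a different scale.

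### 1.2. Transition regions

Let $\xi=x/t$ and $X_j(k)=\sqrt{k^2-c_j^2}\sim k$. The critical lines are
$$\xi_{\rm I}^+=-6\beta c_l^2-2\alpha c_l,\qquad \xi_{\rm II}^-=-6\beta c_r^2+2\alpha c_r .$$
Let $r$ be the reflection coefficient and let $\lambda_j\in(-c_r,c_r)$ be the eigenvalues. Proposition 2.1 shows that
$$r(-c_r)=i\sigma\ \text{ with }\sigma\in\{1,-1\},\qquad \mu:=\lim_{k\downarrow c_l}\frac{1-|r(k)|^2}{4X_l(k)}>0 .$$
Here $\sigma=1$ unless $-c_r$ is a resonance. Put
$$\varepsilon_r=\Big(\frac{2c_r}{3(4\beta c_r-\alpha)t}\Big)^{1/3},\qquad s_r=-\varepsilon_r\big(x-\xi_{\rm II}^-t-x_r\big),$$
$$\varepsilon_l=\Big(\frac{2c_l}{3(4\beta c_l+\alpha)t}\Big)^{1/3},\qquad s_l=-\varepsilon_l\Big(x-\xi_{\rm I}^+t-x_l-\frac{2\mu}{\pi}\log\varepsilon_l\Big).$$
The real constants $x_r$ and $x_l$ are defined by (3.4) and (4.2). For fixed $C>0$ and $N\in\mathbb N$, we consider
$$\mathcal T_{\rm II}^-=\{|s_r|\le C\},\qquad \mathcal T_{\rm I}^+=\{|s_l|\le C\},$$
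$$\mathcal S_N=\{s_l\ge0:\ \tfrac43s_l^{3/2}\le\tfrac13\log t+2N\log\log t\}.$$
Up to the value of $C$, the first two are the full two-sided layers of [LZW].

### 1.3. Main result

Let $u$ be the Hastings–McLeod solution [HM] of $u''=yu+2u^3$, with $u\sim\operatorname{Ai}$ at $+\infty$. Define
$$\mathcal A_\sigma(s)=2^{-2/3}\Big(\sigma u(y)+\int_y^\infty u^2\Big)\Big|_{y=-2^{1/3}s},$$
$$\mathcal B(s)=\frac2\pi\int_0^\infty\!\sqrt y\,\Big\{2\operatorname{Re}\Big[e^{\frac{\pi i}3}\big(\log y-\tfrac{2\pi i}3\big)\operatorname{Ai}^2(y+e^{\frac{2\pi i}3}s)\Big]-\log y\,\operatorname{Ai}^2(y+s)\Big\}dy .$$
Let $T=\log t$ and $\omega(\zeta)=\mu\varepsilon_l\sqrt\zeta\,\min(1,T-\zeta)$. Let $\mathcal K_s$ be the operator on $L^2((0,T),\omega\,d\zeta)$ with kernel
$$\mathcal K_s(\zeta,\lambda)=\frac{\operatorname{Bi}'(s-\zeta)\operatorname{Bi}(s-\lambda)-\operatorname{Bi}(s-\zeta)\operatorname{Bi}'(s-\lambda)}{\lambda-\zeta},$$
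and set, with derivatives taken at fixed $t$,
$$\mathcal A(s)=\frac{s^2}4-\partial_s\log\det(1+\mathcal K_s).\tag{1.3}$$

Let $g_j=(4\beta k^2+2\alpha k+2\beta c_j^2+\xi)X_j$. Let $k_0=k_0(\xi)$ be the critical point of $g_l$ in $(-\infty,-c_l)$, and let $\Sigma=(-\infty,k_0)\cup(c_l,\infty)$. Put
$$\varphi_{\rm I}=-\frac1{2\pi}\int_\Sigma\frac{\log(1-|r|^2)}{X_l}\,dk,\qquad \nu=-\frac1{2\pi}\log(1-|r(k_0)|^2),$$
$$q_{\rm PC}=-\sqrt{\frac{2\nu}{t|g_l''(k_0)|}}\Big(\cos\Theta+\frac{ik_0}{X_l(k_0)}\sin\Theta\Big),\qquad \tilde q=e^{2i\alpha c_l^2t+2i\varphi_{\rm I}}q .$$
The phase $\Theta$ is given in (4.4). The term $q_{\rm PC}$ is the parabolic cylinder contribution identified in [LZW].

**Theorem 1.1.** *Under Assumption 1.1, the following hold uniformly as $t\to+\infty$.*

*(a) Suppose that $\alpha<4\beta c_r$ and that $\lambda_*=c_r-\frac{\alpha}{2\beta}$ is not an eigenvalue. Let $\varphi_{\rm II}=\sum_{\lambda_j<\lambda_*}\arccos(\lambda_j/c_r)$. In $\mathcal T_{\rm II}^-$,*
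$$q=e^{-2i\alpha c_r^2t-2i\varphi_{\rm II}}\Big(c_r+\frac{\varepsilon_r^2}{2c_r}\mathcal A_\sigma'(s_r)\Big)e^{-i\varepsilon_r\mathcal A_\sigma(s_r)/c_r}+O(t^{-1}).$$

*(b) In $\mathcal T_{\rm I}^+$,*
$$\tilde q=\Big(c_l+\frac{\varepsilon_l^2s_l}{4c_l}\Big)\exp\Big\{\frac{i\varepsilon_l}{c_l}\Big(\frac{s_l^2}4+\mu\varepsilon_l\mathcal B(s_l)\Big)\Big\}+q_{\rm PC}+O(t^{-5/6}).$$

*(c) In $\mathcal S_N$ the determinant in (1.3) is positive, and for some $K=K(N)$,*
$$\tilde q=c_l+i\varepsilon_l\mathcal A(s_l)+q_{\rm PC}+O(t^{-2/3}\log^Kt),$$
$$|q|=c_l+\operatorname{Re}q_{\rm PC}+\frac{\varepsilon_l^2}{2c_l}\mathcal A'(s_l)+O(t^{-5/6}\log^Kt).$$

**Theorem 1.2.** *Let*
$$\vartheta_n(s)=\tfrac23s^{3/2}-\big(3n+\tfrac74\big)\log(2\sqrt s)+\tfrac12\log\Big(\tfrac{2\mu\varepsilon_l}{\pi}\,n!\,\Gamma\big(n+\tfrac32\big)\Big).$$
*Uniformly in the part of $\mathcal S_N$ where $s=s_l\ge1$,*
$$\mathcal A(s)=\frac{s^2}4-\sqrt s\sum_{n=0}^{N-1}(1+\tanh\vartheta_n)+O(s^{-1}),\qquad \mathcal A'(s)=\frac s2-s\sum_{n=0}^{N-1}\operatorname{sech}^2\vartheta_n+O(s^{-1/2}).$$

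We add four comments.

1. The Painlevé XXXIV parameter in [LZW] is $-\arg r(c_r)/2\pi$. It can only equal $\pm\frac14$, so there are just two profiles at the right edge. In the nonresonant case $\mathcal A_1(s)=-\partial_s\log F_1(-2^{1/3}s)$, where $F_1$ is the GOE Tracy–Widom distribution. Its link with self-similar KdV solutions is discussed in [QR].

2. Eigenvalues do occur, even for real data, for example when $q_0$ vanishes on a long interval. Those below $\lambda_*$ change the leading term in (a).

3. If the logarithmic shift is omitted from $s_l$, the term $\frac{i\mu}\pi s_l\varepsilon_l^2\log\varepsilon_l$ is left over. So the remainder in the unshifted formula is of exact order $t^{-2/3}\log t$.

4. The term $s_l/2$ in $\mathcal A'$ is the linear profile of the rarefaction wave. It persists up to $s_l\sim(\frac14\log t)^{2/3}$. The $n$-th soliton lies at $\frac43s_l^{3/2}=\frac13\log t+(2n+\frac76)\log\log t+O(1)$ and has depth $\varepsilon_l^2s_l/2c_l$. It lowers the phase by $2\varepsilon_l\sqrt{s_l}/c_l$, which is much larger than $q_{\rm PC}$.

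The condition $\alpha<4\beta c_r$ is also imposed in [LZW, Section 3]. We do not treat the two inner transition layers, or $N$ growing with $t$.

### 1.4. Outline of the proof and organization of the paper

Section 2 determines the scattering data near the branch points. Section 3 proves (a) and contains a small norm lemma that is used twice. The lemma exploits the fact that the entry amplified by the prefactor of the local parametrix is nilpotent. Section 4 proves (b) and (c). There the jump entry $1-|r|^2$, of size $t^{-1/3}$, multiplies a growing Airy function, and we include this product exactly in the local model. Appendix A proves Theorem 1.2.

We write $E_{ij}$ for the matrix units, $\sigma_j$ for the Pauli matrices, and
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad U=\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix}.$$
The symbol $\Lambda$ denotes a constant in $\mathcal T_{\rm II}^-$ and $\mathcal T_{\rm I}^+$, and a power of $\log t$ in $\mathcal S_N$. It may change from line to line, as may the constant $\kappa>0$.

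## 2. Spectral analysis and inverse scattering transform

### 2.1. Lax pair and background solutions

The Lax pair of (1.1) consists of
$$\Phi_x=(-ik\sigma_3+Q)\Phi,\qquad Q=\begin{pmatrix}0&q\\\bar q&0\end{pmatrix},$$
and a traceless $t$-equation that is polynomial in $k$; see [LZW, (2.1)]. The background solutions are $e^{-i\alpha c_j^2t\sigma_3}\Delta_je^{-itg_j\sigma_3}$, where
$$\Delta_j=U\chi_j^{-\sigma_3}U^{-1},\qquad \chi_j=\Big(\frac{k-c_j}{k+c_j}\Big)^{1/4},\qquad \Delta_{j,+}=\Delta_{j,-}J\ \text{ on }(-c_j,c_j).$$

Let $\Phi_l$ and $\Phi_r$ be the Jost solutions asymptotic to these as $x\to-\infty$ and $x\to+\infty$. The columns $f_l=[\Phi_l]_1$ and $f_r=[\Phi_r]_2$ are holomorphic in $\mathbb C^+$, and $f_j$ continues analytically across $(-c_j,c_j)$. Our standing hypothesis on $q$ is that these columns solve both Lax equations and have the usual behaviour (2.5) at $k=\infty$.

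Unless marked otherwise, values on $\mathbb R$ are limits from above. For real $k$ put $f^\sharp=\sigma_1\bar f$. Then $\Phi_l=(f_l,f_l^\sharp)$ for $|k|>c_l$ and $\Phi_r=(f_r^\sharp,f_r)$ for $|k|>c_r$. Moreover,
$$f_l^\sharp=f_l\ \text{ on }(-c_l,c_l),\qquad f_r^\sharp=-f_r\ \text{ on }(-c_r,c_r).\tag{2.1}$$

The *reflection* $\Phi(k)\mapsto\overline{\Phi(-\bar k)}$ takes the Jost solutions for $(q,\alpha)$ to those for $(\bar q,-\alpha)$. It interchanges the edges $c_j$ and $-c_j$, as in [LZW].

### 2.2. Direct scattering transform

Put
$$a=\det(f_l,f_r),\qquad b=\det(f_r^\sharp,f_l),\qquad r=b/a,\qquad \ell=-\bar b/a .$$
These do not depend on $(x,t)$. We have $|a|^2-|b|^2=1$ for $|k|>c_l$, and (2.1) gives $b=\bar a\neq0$ for $c_r<|k|<c_l$. By self-adjointness, the zeros $\lambda_j$ of $a$ are simple and lie in $(-c_r,c_r)$.

**Proposition 2.1.**

*(a) Away from the branch points, $r$ and $\ell$ are $C^8$. They and their first three derivatives are $O(k^{-2})$ at infinity.*

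*(b) There are finitely many eigenvalues. Near $\pm c_r$, $r$ is a $C^6$ function of $X=X_r$, and*
$$r=r(\pm c_r)e^{i\gamma_\pm X}(1+O(X^3)),\qquad \gamma_\pm\in\mathbb R .$$
*If $\pm c_r$ is a resonance, that is, the $x$-equation has a nonzero bounded solution there, then $r(\pm c_r)=\pm i$. Otherwise $r(\pm c_r)=\mp i$.*

*(c) Near $\pm c_l$, with $X=X_l$, the functions $X^{1/2}a$ and $X^{1/2}b$ are $C^7$ in $X$ on each side of the branch point, with the same Taylor coefficients on both sides. At $c_l$,*
$$a=a_0X^{-1/2}(1+a_1X+O(X^2)),\qquad b=i\bar a_0X^{-1/2}(1-\bar a_1X+O(X^2)),\tag{2.2}$$
*where $\operatorname{Re}a_1=\mu=1/(4|a_0|^2)$. If $\ell_{[1]}$ is the linear Taylor polynomial of $\ell$ in $X$ at $\pm c_l$, then for $k\in(-c_l,c_l)$ near that point,*
$$|a|^{-2}-2\operatorname{Re}\ell_{[1]}=O(X^2).\tag{2.3}$$

*Proof.* Take $t=0$ and remove the exponential from $f_j$. Its Volterra kernel is then built from $e^{2iX_jy}$ and $(e^{2iX_jy}-1)/X_j$, $y\ge0$, with coefficients analytic in $X_j$. For $\operatorname{Im}X_j\ge0$, the $m$-th derivative of the kernel is $O((1+y)^{m+1})$. Away from $X_j=0$ it is $O((1+y)^m)$. By Assumption 1.1(a), $f_j$ is therefore $C^8$ away from $\pm c_j$. Near $\pm c_j$, the vector $\chi_j^{\pm1}f_j$ is $C^7$ in $X_j$ on a closed upper half-disc.

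(a) For large real $k$, diagonalize $-ik\sigma_3+Q$ by a matrix that depends smoothly on $q_0(x)/k$ and equals $\Delta_j$ when $q_0=c_j$. The new system has coefficient $-i\sqrt{k^2-|q_0|^2}\,\sigma_3+O(|q_0'|/|k|)$. In the Neumann series for $b$, the linear term is $O(k^{-2})$ after one integration by parts. The other terms are $O(k^{-2})$ as they stand. Each $k$-derivative costs at most one power of $1+|x|$, so Assumption 1.1(b) allows three. The same series shows that $a$ has three bounded derivatives.

(b) By reflection it suffices to consider $c_r$. Let $\psi(X)=\chi_rf_r$ and $\hat a(X)=\det(f_l,\psi(X))$. Since $\chi_r^2=X/(k+c_r)$, the form of $\Delta_r$ gives $\psi(-X)=-i\chi_rf_r^\sharp$ for $X>0$. Hence
$$r(X)=-i\,\hat a(-X)/\hat a(X),\qquad \det(\psi(-X),\psi(X))=-iX/(k+c_r).$$
If $\hat a(0)\ne0$, then $r(c_r)=-i$.

If $\hat a(0)=0$, which is the resonant case, then $f_l$ is a nonzero multiple of $\psi(0)$. The second identity shows that $\psi(0)$ and $\psi'(0)$ are independent. As $f_l$ is even in $X$, we get $\hat a'(0)\neq0$ and $r(c_r)=i$.

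In both cases $r\in C^6$, and zeros of $a$ do not accumulate at $c_r$. Finally, $r(X)r(-X)=-1$ and $|r|=1$, so $\log(r/r(c_r))$ is odd and imaginary.

(c) The regularity was shown above. Write $X^{1/2}a=\hat a_0+\hat a_1X+\cdots$ at $c_l$. The relation $b=\bar a$ for $X\in i\mathbb R^+$ gives $X^{1/2}b=i\overline{\hat a_0}-i\overline{\hat a_1}X+\cdots$. Then $|a|^2-|b|^2=1$ for $X>0$ gives $4\operatorname{Re}(\hat a_1\overline{\hat a_0})=1$, which proves (2.2). It follows that $\ell_{[1]}=i(1-2a_1X)$. At $X=iy$, both terms in (2.3) equal $4\mu y+O(y^2)$. Reflection gives the statement at $-c_l$. ∎

The next lemma is a version of the analytic approximation of [DZ93]. Fix a small $\delta>0$.

**Lemma 2.2.** *Let $X=X_j$ and $0<\varepsilon\le1$. Let $f=r$, or $f=\ell$ if $j=l$, on one of the half-lines $\pm X>0$. Let $f_{[2]}$ be its quadratic Taylor polynomial at $X=0$. There is a function $f_a$, holomorphic in $\{\pm\operatorname{Re}X>0,\ 0<\operatorname{Im}X<2\delta\}$ and continuous on the closure, such that*
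$$|f-f_a|\lesssim\varepsilon^3\min(|X|^3,|X|^{-2})\quad\text{for real }X,$$
$$|f_a|\lesssim(1+|X|)^{-2}e^{\operatorname{Im}X/\varepsilon},\qquad |f_a-f_{[2]}|\lesssim|X|^3e^{\operatorname{Im}X/\varepsilon}.$$
*If $j=l$, then also $|f_a'|\lesssim e^{\operatorname{Im}X/\varepsilon}$.*

*Proof.* Choose $f_0=O(X^{-2})$, holomorphic in the half-strip, as follows. If $j=r$, start with $X_l(k)$ times a rational function of $k$ that reproduces the terms $X_l,X_l^3,X_l^5$ of $r$ at $\pm c_l$. In either case, add a rational function of $X$ so that $f-f_0=O(X^3)$ at $0$.

By Proposition 2.1, $h=(f-f_0)/X^3$ extends to a $C^3$ function on $\mathbb R$ with $h^{(m)}=O((1+|X|)^{-5})$ for $m\le3$. Let $\hat\varrho\in C_c^\infty(-1,1)$ equal $1$ near $0$, and put
$$f_a=f_0+X^3\,\big(h*\varepsilon^{-1}\varrho(\cdot/\varepsilon)\big).$$
The first bound follows from Taylor's formula, because the positive moments of $\varrho$ vanish. The others follow from $|\varrho(z)|\le C_m(1+|z|)^{-m}e^{|\operatorname{Im}z|}$. ∎

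### 2.3. The basic RH problem

In $\mathbb C^+$ define
$$\Psi^r=(f_l/a,\ f_r),\qquad \Psi^l=(f_l,\ f_r/a).$$
These matrices, and all their transforms below, are extended to $\mathbb C^-$ by $\Psi(k)=\sigma_1\overline{\Psi(\bar k)}\sigma_1$. We therefore describe transformations in $\mathbb C^+$ only. Both matrices have determinant one, and their jumps $\Psi_+=\Psi_-V$ are
$$\begin{aligned}V^r&=(I-\bar rE_{12})(I+rE_{21})\quad(|k|>c_r),& V^r&=J\quad(|k|<c_r),\\ V^l&=(I-\bar\ell E_{21})(I+\ell E_{12})\quad(|k|>c_l),& V^l&=J+|a|^{-2}E_{22}\quad(c_r<|k|<c_l).\end{aligned}\tag{2.4}$$
By the proof of Proposition 2.1, $\Psi^j=O(|k\mp c_j|^{-1/4})$ at $\pm c_j$. At infinity,
$$M^j:=e^{i\alpha c_j^2t\sigma_3}\Psi^je^{itg_j\sigma_3}=I+O(k^{-1}),\qquad q=2ie^{-2i\alpha c_j^2t}\lim_{k\to i\infty}kM^j_{12}.\tag{2.5}$$

The following device removes poles and branch points that lie inside the cut.

**Lemma 2.3.** *Let $\Psi$ solve the Lax pair with $\det\Psi=1$. Suppose that its first column $f$ continues analytically across a compact real interval, where $f\ne0$ and $f^\sharp=f$. In a thin neighbourhood $O$ of the interval, the second column can be changed so that the new matrix is bounded and has jump $J$ on $O\cap\mathbb R$. The jump created on $\partial O\cap\mathbb C^+$ has the form $I+hE_{12}$, with $h$ independent of $(x,t)$.*

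*The same holds for a second column with $f^\sharp=-f$, with $E_{21}$ in place of $E_{12}$.*

*Proof.* On the interval $f_2=\bar f_1\ne0$. Let $\tilde f$ be the solution of the Lax pair equal to $\frac12(-1/f_2,\,1/f_1)^T$ at $x=t=0$. It is holomorphic in $O$, satisfies $\det(f,\tilde f)=1$, and has $\tilde f^\sharp=-\tilde f$ on $\mathbb R$. So $(f,\tilde f)$ has jump $J$. The old second column differs from $\tilde f$ by a multiple of $f$ that is constant in $(x,t)$. The other case is symmetric. ∎

## 3. Asymptotic analysis in the transition region $\mathcal T_{\rm II}^-$

In Sections 3.1–3.4 we replace $(q,\alpha)$ by $(\bar q,-\alpha)$ without changing notation, and we drop the index $r$. Thus $-4\beta c<\alpha<0$, the critical edge is $k=c$, and $r(c)=-i\sigma$.

Let $\xi_*=-6\beta c^2-2\alpha c$. The following identities hold for either sign of $\alpha$. Near $k=c$,
$$tg=(x-\xi_*t)X+\tfrac23\varepsilon^{-3}X^3(1+O(X^2)).\tag{3.1}$$
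At $\xi=\xi_*$,
$$g=(k-c)\big(4\beta(k+c)+2\alpha\big)X,\qquad \frac{dg}{dX}=\frac{2(k-c)}k\big(6\beta k^2+2(\alpha+3\beta c)k+\alpha c\big).\tag{3.2}$$
The last quadratic takes the values $-\alpha c$, $\alpha c$ and $3c(4\beta c+\alpha)$ at $k=-c$, $0$ and $c$. In the present case its zeros lie in $(-c,c)$, so $dg/dX>0$ for $k\le-c$ and for $k>c$. With $k_*=-c-\alpha/2\beta$, we have $\operatorname{Im}g_+>0$ on $(-c,k_*)$ and $\operatorname{Im}g_+<0$ on $(k_*,c)$.

Let $D$ be the neighbourhood $\{|X|<\delta\}$ of $c$. In $D$ we use
$$\zeta=(k^2-c^2)/\varepsilon^2,\qquad X=\varepsilon\sqrt\zeta,\qquad \theta=\tfrac23\zeta^{3/2}-s\zeta^{1/2}.\tag{3.3}$$

### 3.1. First transformation: $\Psi^r\to\Psi^{(1)}$

Let $z=(k+X)/c$ and $z_j=e^{i\arccos(\lambda_j/c)}$. Put
$$w=\prod_{\lambda_j>k_*}z_j\frac{z-\bar z_j}{z-z_j},\qquad w(\infty)=e^{i\varphi},\quad \varphi=\sum_{\lambda_j>k_*}\arccos\frac{\lambda_j}c .$$
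The map $X\mapsto-X$ sends $z$ to $1/z$ and $w$ to $1/w$. Also $|w|=1$ for real $X$, and $w_+$ is real on the cut. By Proposition 2.1(b), there is a real $x_r$ such that
$$w^{-2}r=-i\sigma e^{-2ix_rX}(1+O(X^3)),\qquad k\to c.\tag{3.4}$$

The matrix $\Psi^rw^{-\sigma_3}$ has the jumps (2.4) with $r$ replaced by $w^{-2}r$. Its first column is regular at the eigenvalues $\lambda_j>k_*$, and its second column is regular at the others. Apply Lemma 2.3 in a small disc around each eigenvalue, and call the result $\Psi^{(1)}$.

### 3.2. Second transformation: $\Psi^{(1)}\to\Psi^{(2)}$

We open two lenses, described in the $X$-plane. The left lens is $\{\operatorname{Re}X<0,\ 0<\operatorname{Im}X<\delta\}$. The right lens lies in the first quadrant. Its upper boundary follows the ray $i\varepsilon+e^{\pi i/6}\mathbb R^+$ up to height $\delta$ and is horizontal afterwards. Both boundaries meet the cut, and both are oriented by increasing $\operatorname{Re}X$.

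Set $\Psi^{(2)}=\Psi^{(1)}(I-w^{-2}r_aE_{21})$ in the lenses and $\Psi^{(2)}=\Psi^{(1)}$ elsewhere. Define
$$M=e^{i(\alpha c^2t+\varphi)\sigma_3}\Psi^{(2)}e^{itg\sigma_3}=I+O(k^{-1}).\tag{3.5}$$
The jumps of $M$ are as follows.

1. On the upper lens boundaries the jump is $I+w^{-2}r_ae^{2itg}E_{21}$. Outside $D$ we have $\operatorname{Im}g\ge\kappa$ there, if $\delta$ is small. Near $c$ this follows from (3.1). Elsewhere it follows from (3.2) and $\operatorname{Im}g(u+iv)=v\,g_X(u)+O(v^3)$.

2. On the circles around the eigenvalues the jump is $I+O(e^{-\kappa t})$, by the sign of $\operatorname{Im}g_+$.

3. For real $|k|>c$ the jump is $I+O(|r-r_a|)$.

4. On the parts of the cut inside the lenses the jump is $J+2w^{-2}(\operatorname{Re}r_a)e^{2itg_+}E_{11}$. By Proposition 2.1(b), $r_{[2]}$ is imaginary there. Hence $\operatorname{Re}r_a=O(|X|^3e^{|X|/\varepsilon})$.

5. On the rest of the cut the jump is $J$.

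### 3.3. Global and local parametrices

The global parametrix is $\Delta$. In $D$,
$$\Delta=UF^{\sigma_3}\zeta^{-\sigma_3/4}U^{-1},\qquad F=\big((k+c)/\varepsilon\big)^{1/2}.$$

By an *edge model* we mean a sectionally holomorphic matrix $Z(\zeta;s)$ of determinant one with three properties. The jumps of $Ze^{-i\theta\sigma_3}$ do not depend on $s$. At the origin $Z=O(|\zeta|^{-1/4})$. At infinity, differentiably in $s$,
$$Z=\big(I+n/\zeta+O(\Lambda\zeta^{-2})\big)\zeta^{-\sigma_3/4}U^{-1},\qquad n=O(\Lambda).\tag{3.6}$$

Given an edge model, put $\Pi=UF^{\sigma_3}Z$ in $D$ and $\Pi=\Delta$ outside. Since $F^2/\zeta=\varepsilon/(k-c)$, on $\partial D$ we have
$$U^{-1}\Pi\Delta^{-1}U=I+\frac{\varepsilon n_{12}}{k-c}E_{12}+\frac{\varepsilon^2n_{11}}{k^2-c^2}\sigma_3+O(\Lambda\varepsilon^3).\tag{3.7}$$

**Lemma 3.1.** *Every edge model satisfies $2n_{11}=\partial_sn_{12}-n_{12}^2$.*

*Proof.* Let $G$ be the first factor in (3.6). The logarithmic $s$-derivative of $Ze^{-i\theta\sigma_3}$ is entire in $\zeta$. It equals $G_sG^{-1}+G(\zeta E_{21}-E_{12})G^{-1}$. The coefficient of $\zeta^{-1}$ in its $(1,2)$ entry is $\partial_sn_{12}-n_{12}^2-2n_{11}$, and this must vanish. ∎

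We now recall the RH problem for the Hastings–McLeod solution [DZ95, FIKN], rescaled so that $\theta=\frac23v^3-sv$. Consider the contour $(i+e^{5\pi i/6}\mathbb R^+)\cup(i+e^{\pi i/6}\mathbb R^+)$ and its conjugate, both oriented to the right. Prescribe the jump $I-i\sigma e^{2i\theta}E_{21}$ on the first and $I-i\sigma e^{-2i\theta}E_{12}$ on the second. For every real $s$ there is a unique bounded solution $m(v)$ tending to $I$. It has a full expansion $I+m_1/v+\cdots$, locally uniformly and differentiably in $s$, with
$$m_1=2^{-2/3}\Big(\sigma u(y)\,\sigma_1-i\int_y^\infty u^2\ \sigma_3\Big),\qquad y=-2^{1/3}s .$$

By uniqueness, $m(-v)=\sigma_2m(v)\sigma_2$. So the coefficients of $U^{-1}mU$ are off-diagonal at odd orders and diagonal at even orders. Consequently
$$Z=\big(I-(U^{-1}m_1U)_{21}E_{21}\big)\,\zeta^{-\sigma_3/4}U^{-1}m(\sqrt\zeta)$$
is an edge model. It has jump $J$ on $\mathbb R^-$, and
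$$n_{12}=(U^{-1}m_1U)_{12}=\mathcal A_\sigma(s).\tag{3.8}$$

### 3.4. Small norm RH problem

Let $\mathcal E=U^{-1}M\Pi^{-1}U$, and write its jump as $I+W$, with $\partial D$ oriented clockwise. Let $\mathcal E_1=\lim_{k\to i\infty}k(\mathcal E-I)$. The symmetry of $M$ and $\Delta$ gives $\mathcal E(k)=\overline{\mathcal E(\bar k)}$ for large $k$, so $\mathcal E_1$ is real. By (2.5),
$$e^{2i\alpha c^2t+2i\varphi}q=c+(\mathcal E_1)_{11}-(\mathcal E_1)_{22}+i\big((\mathcal E_1)_{12}+(\mathcal E_1)_{21}\big).\tag{3.9}$$

**Lemma 3.2.** *Suppose $W=\varpi E_{12}+W'\in L^1$, with $\varpi$ scalar. Suppose that for some $\eta\in[\varepsilon^2,\varepsilon]$,*
$$\|\varpi\|_\infty\le\Lambda,\qquad \|\varpi\|_2+\|W'\|_\infty\le\Lambda\varepsilon,\qquad \|W'\|_2\le\Lambda\eta .$$
*Then $\mathcal E_1=-\frac1{2\pi i}\int W\,dk+O(\Lambda\varepsilon\eta)$.*

*Proof.* The Cauchy operator $C_-$ is uniformly bounded on $L^2$ and $L^3$ of our contours. Write $C_Wf=C_-(fW)$ and $C_0=C_{\varpi E_{12}}$. Since $E_{12}^2=0$, we have $C_0^2=0$ and $(1-C_0)^{-1}=1+C_0$. As $\|C_{W'}\|\le\Lambda\varepsilon$, the operator $1-C_W$ is invertible on both spaces, with inverse of norm at most $\Lambda$.

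Write the solution of $(1-C_W)\mathfrak m=I$ as $\mathfrak m=I+C_-(\varpi)E_{12}+\mathfrak m'$. Then
$$(1-C_W)\mathfrak m'=C_{W'}\big(I+C_-(\varpi)E_{12}\big),$$
so $\|\mathfrak m'\|_2\le\Lambda\eta$. Using $E_{12}^2=0$ again,
$$\int(\mathfrak m-I)W=\int C_-(\varpi)E_{12}W'+\int\mathfrak m'W=O(\Lambda\varepsilon\eta).$$

It remains to identify $\mathcal E$ with $\tilde{\mathcal E}=I+C(\mathfrak mW)$. The function $\mathcal E$ is bounded, except for singularities of order at most $|k\mp c|^{-1/2}$. The boundary values of $\tilde{\mathcal E}$ are locally in $L^3$. So $\mathcal E\tilde{\mathcal E}^{-1}$ has locally integrable boundary values and no jump, and it equals $I$ by Liouville's theorem. ∎

We now estimate $W$. Items 1 and 2 of Section 3.2 give exponentially small contributions outside $D$.

Since $|\Pi|^2\lesssim1+|X|^{-1}$, item 3 contributes $O(\varepsilon^3)$ in $L^1\cap L^\infty$. So does item 4 near $-c$, where $|e^{2itg_+}|\le e^{-\kappa t|X|}$.

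On the rays in $D$, (3.1), (3.4) and Lemma 2.2 show that the jumps of $M$ and $Z$ differ by $O(\varepsilon^2e^{-\kappa|\zeta|^{3/2}})$. On $-1<\zeta<0$ they differ by $O(\varepsilon^3|\zeta|^{3/2})$. On both pieces, therefore,
$$W=F^{\sigma_3}\,O(\varepsilon^2e^{-\kappa|\zeta|^{3/2}})\,F^{-\sigma_3}.$$
Here $|F|^2\asymp\varepsilon^{-1}$ and $|dk|\asymp\varepsilon^2|d\zeta|$. So this part is $O(\varepsilon^3)$ in $L^1$, $O(\varepsilon^2)$ in $L^2$, and $O(\varepsilon)$ in $L^\infty$.

Apply Lemma 3.2 with $\eta=\varepsilon^2$ and with $\varpi=\varepsilon n_{12}/(k-c)$ supported on $\partial D$. Taking residues in (3.7) gives
$$\mathcal E_1=\varepsilon n_{12}E_{12}+\frac{\varepsilon^2n_{11}}{2c}\sigma_3+O(\varepsilon^3).\tag{3.10}$$

### 3.5. Long-time asymptotics in $\mathcal T_{\rm II}^-$

By (3.8), (3.10) and Lemma 3.1, the right side of (3.9) equals
$$c+i\varepsilon\mathcal A_\sigma+\frac{\varepsilon^2}{2c}(\mathcal A_\sigma'-\mathcal A_\sigma^2)+O(\varepsilon^3)=\Big(c+\frac{\varepsilon^2}{2c}\mathcal A_\sigma'\Big)e^{i\varepsilon\mathcal A_\sigma/c}+O(\varepsilon^3).$$
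Undoing the reflection conjugates $q$, changes the signs of $\alpha$ and of the $\lambda_j$, and turns $\lambda_j>k_*$ into $\lambda_j<\lambda_*$. Since $\arccos(-y)=\pi-\arccos y$, we obtain Theorem 1.1(a). ∎

## 4. Asymptotic analysis in the regions $\mathcal T_{\rm I}^+$ and $\mathcal S_N$

We return to $\alpha>0$, drop the index $l$, and use (3.1)–(3.3). Here $\xi-\xi_*=O(\Lambda\varepsilon^2)$. By (3.2), at $\xi=\xi_*$ we have $dg/dX>0$ on $\Sigma$, $dg/dX<0$ on $(k_0,-c]$, and $\operatorname{Im}g_+<0$ on $(-c,c)$. Also $g''(k_0)<0$.

In $\mathcal S_N$ we take $T$ and $\omega$ as in Section 1.3. In $\mathcal T_{\rm I}^+$ we take $T=2C+1$ and $\omega=0$.

### 4.1. First transformation: $\Psi^l\to\Psi^{(1)}$

Define
$$d(k)=\exp\Big\{\frac{X(k)}{2\pi i}\int_\Sigma\frac{\log|a(\lambda)|^2}{X(\lambda)(\lambda-k)}\,d\lambda\Big\},\qquad w=d/a\quad\text{in }\mathbb C^+ .$$
Then $d(\infty)=e^{i\varphi_{\rm I}}$. On $\Sigma$ we have $d_+/d_-=|a|^2$ and $|w|=1$. On $(k_0,-c)$ we have $|d|=1$. On $(-c,c)$ we have $d_+d_-=1$, and $d_+$ is real. The usual endpoint estimate for Cauchy integrals gives
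$$w=w_0(k_0-k)^{-i\nu}\big(1+O(|k-k_0|\,|\log|k-k_0||)\big),\qquad |w_0|=1 .\tag{4.1}$$

**Lemma 4.1.** *There is $x_l\in\mathbb R$ such that, as $k\to c$ in $\overline{\mathbb C^+}$,*
$$\log(w^{-2}r_{[2]})=-2iX\Big(\frac{2\mu}\pi\log(-iX)+x_l\Big)+O\big(|X|^2+|X||\xi-\xi_*|\big).\tag{4.2}$$
*On the cut, $\log|w|^{-2}$ has the same expansion.*

*Proof.* On $(c,\infty)$ substitute $y=X(\lambda)$, and write $h(y)=\log|a|^2$. We have
$$\frac{d\lambda}{X(\lambda)(\lambda-k)}=\frac{2\,dy}{y^2-X^2}-\frac{d\lambda}{X(\lambda)(\lambda+k)} .$$
So $\log d$ is the sum of $\frac1{2\pi i}\int_{\mathbb R}\frac{h(|y|)}{y-X}dy$ and $iX$ times a real analytic function of $k$.

By (2.2), $h(|y|)$ equals $\log|a_0|^2-\log|y|+2\mu|y|$ plus a $C^{2,1}$ function that is $O(y^2)$. The explicit part is twice the real part of the first three terms in
$$\log d=\log|a_0|-\tfrac12\log(-iX)+\tfrac{2i\mu}\pi X\log(-iX)+i\gamma X+O(X^2).$$
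The remainder after these three terms is $C^2$ up to the boundary, by the Plemelj–Privalov theorem. It is real for imaginary $X$. This proves the expansion, with $\gamma$ real and smooth in $\xi$.

By (2.2), $r=i\bar a_0a_0^{-1}(1-2\mu X+O(X^2))$. Both claims now follow from the expansion of $a$, with $x_l=\gamma(\xi_*)-\operatorname{Im}a_1$. ∎

Apply Lemma 2.3 to $\Psi^l$ in a thin neighbourhood $O$ of $[-c_r,c_r]$. This removes all eigenvalues and both points $\pm c_r$. Multiply the result on the right by $d^{-\sigma_3}$ to obtain $\Psi^{(1)}$. In $\mathbb C^+\setminus O$ we have $\Psi^{(1)}=\Psi^rw^{-\sigma_3}$. Thus its jump on $\Sigma$ is $V^r$ with $r$ replaced by $w^{-2}r$.

### 4.2. Second transformation: $\Psi^{(1)}\to\Psi^{(2)}$

We open three lenses. Each boundary rises to the line $\operatorname{Im}X=\delta$ and then follows it.

- $\Omega_1$ lies above $\zeta>T$. Its boundary starts along $\zeta\in T+e^{\pi i/3}\mathbb R^+$.
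- $\Omega_2$ lies above $(-\infty,k_0)$. Its boundary leaves $k_0$ at the angle $3\pi/4$.
- $\Omega_3$ lies above $(k_0,-c)$. Its boundary leaves $k_0$ at the angle $\pi/4$ and ends on the cut. Passing over the hard edge in this way follows [XZ, LZW].

Multiply $\Psi^{(1)}$ on the right by $I-w^{-2}r_aE_{21}$ in $\Omega_1\cup\Omega_2$, and by $I-d^2\ell_aE_{12}$ in $\Omega_3$. Call the result $\Psi^{(2)}$, and define $M$ by (3.5) with $\varphi=\varphi_{\rm I}$.

Let $D_0$ be a small fixed disc around $k_0$. Outside $D\cup D_0$, the jumps of $M$ on the lens boundaries and on $\partial O$ are exponentially close to $I$. On the real axis under the lenses they are $I+O(|r-r_a|)$ or $I+O(|\ell-\ell_a|)$.

On the part of the cut under $\Omega_3$ the jump is
$$J+d_+^2\big(|a|^{-2}-2\operatorname{Re}\ell_a\big)e^{-2itg_+}E_{22}=J+O(|X|^2e^{-\kappa t|X|}),$$
by (2.3). On the rest of the cut outside $D$ it is $J+O(e^{-\kappa t})$.

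Conjugation by $\Delta$ costs a factor $O(1+|X|^{-1})$. So, with $W$ defined as in Section 3.4,
$$\|W\|_{L^1\cap L^\infty}=O(\varepsilon^3)\quad\text{outside }\overline{D\cup D_0}.\tag{4.3}$$

### 4.3. Parabolic cylinder parametrix near $k_0$

Define $z\approx(2t|g''(k_0)|)^{1/2}(k-k_0)$ by $z^2=4t(g(k_0)-g(k))$. In $D_0$, let the lens boundaries be preimages of rays in the $z$-plane. Put
$$\rho_0=r(k_0)w_0^{-2}e^{2itg(k_0)}(2t|g''(k_0)|)^{-i\nu}.$$

We use the standard model $m^{\rm PC}$ of [DZ93], in the orientation of [LZW]. Its rays are oriented to the right. Its jumps are $I+\rho_0(-z)^{2i\nu}e^{-iz^2/2}E_{21}$ on $\arg z=3\pi/4$ and $I-\frac{\bar\rho_0}{1-|\rho_0|^2}(-z)^{-2i\nu}e^{iz^2/2}E_{12}$ on $\arg z=\pi/4$, with the symmetric jumps below. It is bounded, and
$$m^{\rm PC}=I+\frac{i\sqrt\nu}z\big(e^{i\Theta}E_{12}-e^{-i\Theta}E_{21}\big)+O(z^{-2}),\qquad \Theta=\tfrac{3\pi}4-\arg\rho_0-\arg\Gamma(i\nu).\tag{4.4}$$
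If $r(k_0)=0$, then $m^{\rm PC}=I$ and $q_{\rm PC}=0$.

Set $\Pi=\Delta m^{\rm PC}$ in $D_0$. Note that $d^2\ell=-w^2\bar r/(1-|r|^2)$ on the real axis. By (4.1) and Lemma 2.2, the jumps of $M$ and $\Pi$ in $D_0$ differ by
$$O\big(|k-k_0|\,|\log|k-k_0||\,e^{-\kappa t|k-k_0|^2}+\varepsilon^3\big).$$
Hence $\|W\|_p=O(t^{-1/2-1/(2p)}\log t)$ inside $D_0$.

On $\partial D_0$ we have $W=O(t^{-1/2})$. Its contribution to $-\frac1{2\pi i}\int W$ is a residue, up to $O(t^{-1})$. This residue is a real matrix. Since $\Delta_{11}^2=\frac12(k/X+1)$ and $-\Delta_{12}^2=\frac12(k/X-1)$, it adds exactly $q_{\rm PC}$ to the right side of (3.9).

### 4.4. Local parametrix near $c$

**The Airy model.** Let $\mathbf a=(\operatorname{Ai},-\operatorname{Ai}')^T$ and $\mathbf b=(\operatorname{Bi},-\operatorname{Bi}')^T$, both evaluated at $s-\zeta$. Put
$$\mathbf p=\sqrt{2\pi}\,e^{-\pi i/4}\mathbf a,\qquad \mathbf p_\pm=\mp\sqrt{\pi/2}\,e^{\pi i/4}(\mathbf b\pm i\mathbf a),\qquad \mathbf p_++\mathbf p_-=\mathbf p .$$
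Define $P=(\mathbf p_-,\mathbf p_+)$ in the sector $|\arg(\zeta-T)|<\pi/3$. Define $P=(\mathbf p,\mathbf p_+)$ in the rest of $\mathbb C^+$, and $P=(\mathbf p_-,\mathbf p)$ in the rest of $\mathbb C^-$.

Then $\det P=1$. The jump $V_P$ is $J+E_{22}$ on $(-\infty,T)$, $I+E_{21}$ on the upper ray, and $I-E_{12}$ on the lower ray. Let $L=I+\frac{s^2}4E_{21}$. The Airy asymptotics [DLMF, §9.7] show that $LPe^{i\theta\sigma_3}$ satisfies (3.6) for $|\zeta|\ge\Lambda$, with $n_{12}=s^2/4$.

The definition of $\mathcal S_N$ gives the following bounds on $0\le\zeta\le T$:
$$|\mathbf a|+|\mathbf a||\mathbf b|\le\Lambda,\qquad |\partial_\zeta^m\mathbf b|^2\le\Lambda/\varepsilon\quad(m\le2).\tag{4.5}$$

**The correction in $\mathcal S_N$.** The Airy equation gives
$$\partial_s\mathcal K_s(\zeta,\lambda)=\operatorname{Bi}(s-\zeta)\operatorname{Bi}(s-\lambda).\tag{4.6}$$
So $\mathcal K_s$ increases with $s$. Since $\|\mathcal K_0\|\le\Lambda\varepsilon$, we have $1+\mathcal K_s\ge\frac12$ for $s\ge0$ and large $t$. In particular the determinant in (1.3) is positive.

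Following [IIKS], put $\mathbf h=(1+\mathcal K_s)^{-1}\mathbf b$ and
$$Y(\zeta)=I-\int_0^T\frac{\mathbf h(\lambda)\mathbf b(\lambda)^TJ}{\lambda-\zeta}\,\omega(\lambda)\,d\lambda .$$
We have $\mathbf b(\lambda)^TJ\mathbf b(\zeta)=(\lambda-\zeta)\mathcal K_s(\zeta,\lambda)$, so $Y_\pm\mathbf b=\mathbf h$. Hence
$$Y_+=Y_-\big(I-2\pi i\,\omega\,\mathbf b\mathbf b^TJ\big)\quad\text{on }(0,T),\qquad \det Y=1 .\tag{4.7}$$

By (4.5), $\|\mathbf h\|_{L^2(\omega)}\le\Lambda$. The identity $\mathbf h=\mathbf b-\mathcal K_s\mathbf h$ then gives $\|\mathbf h\|_{C^1}\le\Lambda\varepsilon^{-1/2}$. So the density $\omega\,\mathbf h\mathbf b^T$ has Hölder-$\frac12$ norm at most $\Lambda$, and it vanishes at both endpoints. Therefore $|Y|\le\Lambda$ everywhere.

By (4.6), the coefficient of $\zeta^{-1}$ in $Y_{12}$ is
$$-\int_0^T h_1b_1\,\omega\,d\lambda=-\partial_s\log\det(1+\mathcal K_s).$$

Now define $Z=LYPe^{i\theta\sigma_3}$, with $Y=I$ in $\mathcal T_{\rm I}^+$. The jump of $YP$ on $(0,T)$ involves only $\omega$ and Wronskians of Airy functions, so it does not depend on $s$. Thus $Z$ is an edge model, with
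$$n_{12}=s^2/4\ \text{ in }\mathcal T_{\rm I}^+,\qquad n_{12}=\mathcal A(s)\ \text{ in }\mathcal S_N .\tag{4.8}$$
We set $\Pi=UF^{\sigma_3}Z$ in $D$.

**Proposition 4.2.** *Inside $D$, for $p=1,2,\infty$, we have $\|W_{12}\|_p\le\Lambda\varepsilon^{2/p}$. The other entries of $W$ have $L^p$ norms at most $\Lambda\varepsilon^{1+2/p}$. In $\mathcal T_{\rm I}^+$, the integral over the contours inside $D$ satisfies*
$$-\frac1{2\pi i}\int W_{12}\,dk=\mu\varepsilon^2\mathcal B(s)+O(\varepsilon^3).$$

*Proof.* For real $\zeta>T$ we have $|\Pi|^2\le\Lambda/|X|$, so $W=O(\Lambda\varepsilon^3)$ by Lemma 2.2.

On the other contours, let $\hat V$ be the jump of $Me^{-i\theta\sigma_3}$. On the upper ray, on $(0,T)$ and on the cut, respectively,
$$\hat V=I+\rho E_{21},\qquad \hat V=\begin{pmatrix}1-|\rho|^2&-\bar\rho\\\rho&1\end{pmatrix},\qquad \hat V=J+\rho^{-1}E_{22}.$$
Here $\rho$ is $e^{2i(tg-\theta)}$ times $w^{-2}r_a$, $w^{-2}r$ and $|w|^{-2}$, respectively.

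Insert $X=\varepsilon\sqrt\zeta$ into (3.1) and (4.2). The terms linear in $\sqrt\zeta$ cancel by the definition of $s_l$. With $\phi(\zeta)=\frac2\pi\sqrt{-\zeta}\,\log(-\zeta)$, we obtain
$$\rho=1+\mu\varepsilon\phi+O\Big(\Lambda\varepsilon^2(1+|\zeta|)^3e^{|\operatorname{Im}\sqrt\zeta|+C'\varepsilon^2|\zeta|^{5/2}}\Big).\tag{4.9}$$
On the cut, $\rho^{-1}$ has the same expansion with $-\phi$. On $(0,T)$, (2.2) gives $1-|\rho|^2=4\mu\varepsilon\sqrt\zeta+O(\Lambda\varepsilon^2)$.

Let $R=P_-(\hat V-V_P)P_+^{-1}$. On the cut, $R$ is a multiple of $\mathbf p\mathbf p^TJ$. On the upper and lower rays it is a multiple of $\mathbf p_\pm\mathbf p_\pm^TJ$. In each case this is the recessive solution. For small $\delta$, its decay absorbs the exponential in (4.9). So $|R|\le\Lambda\varepsilon e^{-\kappa\tau^{3/2}}$ there, where $\tau=\operatorname{dist}(\zeta,[0,T])$.

On $(0,T)$, the $(1,1)$ entry of $\hat V-V_P$ multiplies $\mathbf p_-\mathbf p_+^TJ$. The other entries multiply products that contain $\mathbf p$. By (4.5),
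$$R=-2\pi i\,\omega\,\mathbf b\mathbf b^TJ+O(\Lambda\varepsilon).$$
The first term is exactly the jump (4.7) of $Y$. Hence, on all these contours,
$$W=F^{\sigma_3}\,O(\Lambda\varepsilon e^{-\kappa\tau^{3/2}})\,F^{-\sigma_3},$$
and the norm bounds follow.

In $\mathcal T_{\rm I}^+$ we have $W_{12}\,dk=F^2R_{12}\,dk=\varepsilon R_{12}(1+O(\varepsilon^2\zeta))\,d\zeta$. Let $p,p_\pm$ be the first components of $\mathbf p,\mathbf p_\pm$. Up to an integrable error $O(\varepsilon^2)$, (4.9) gives $R_{12}=-\mu\varepsilon\phi p^2$ on the cut and $R_{12}=-\mu\varepsilon\phi p_\pm^2$ on the rays. On $(0,T)$ it gives
$$R_{12}=\mu\varepsilon\big[(\phi_++\phi_-)p_+p_--\phi_-pp_--\phi_+pp_+\big]=-\mu\varepsilon\big(\phi_+p_+^2+\phi_-p_-^2\big).$$
After deforming contours, the integral in question is
$$\frac{\mu\varepsilon^2}{2\pi i}\Big(\int_{-\infty}^0\phi\,p^2\,d\zeta+\sum_\pm\int_0^{\infty e^{\pm\pi i/3}}\phi\,p_\pm^2\,d\zeta\Big)+O(\varepsilon^3).$$
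Now $p^2=-2\pi i\operatorname{Ai}^2(s-\zeta)$ and $p_\pm^2=2\pi i\,e^{\pm\pi i/3}\operatorname{Ai}^2(e^{\pm2\pi i/3}(s-\zeta))$. The substitutions $\zeta=-y$ and $\zeta=e^{\pm\pi i/3}y$ give $\mu\varepsilon^2\mathcal B(s)$. ∎

### 4.5. Long-time asymptotics in $\mathcal T_{\rm I}^+$ and $\mathcal S_N$

Let $\varpi$ be the restriction of $W_{12}$ to $\overline D$. By (3.7), (4.3), Section 4.3 and Proposition 4.2, Lemma 3.2 applies with $\eta=\varepsilon^{3/2}$. Since $\mathcal E_1$ is real, we may separate real and imaginary parts in (3.9). With Lemma 3.1, this gives
$$\operatorname{Re}\tilde q=c+\frac{\varepsilon^2}{2c}\big(\partial_sn_{12}-n_{12}^2\big)+\operatorname{Re}q_{\rm PC}+O(\Lambda\varepsilon^{5/2}),$$
$$\operatorname{Im}\tilde q=\varepsilon n_{12}+\mathcal I+\operatorname{Im}q_{\rm PC}+O(\Lambda\varepsilon^{5/2}).$$
Here $\mathcal I=\mu\varepsilon^2\mathcal B(s)$ in $\mathcal T_{\rm I}^+$, and $\mathcal I=O(\Lambda\varepsilon^2)$ in $\mathcal S_N$.

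By (4.8), this proves Theorem 1.1(b) and the first formula in (c). The second formula follows from
$$|q|=\operatorname{Re}\tilde q+\frac{(\operatorname{Im}\tilde q)^2}{2c}+O(\Lambda\varepsilon^3),\qquad (\operatorname{Im}\tilde q)^2=\varepsilon^2n_{12}^2+O(\Lambda\varepsilon^{5/2}).\qquad∎$$

## Appendix A. The soliton train

We prove Theorem 1.2. For bounded $s$ the claim is trivial, so let $s$ be large.

**Step 1: reduction to a Laplace transform.** Let $H(z)=\frac1\pi\int_1^\infty e^{zv-v^3/3}dv$. By the decomposition $\operatorname{Bi}=\operatorname{Gi}+\operatorname{Hi}$ into Scorer functions [DLMF, §9.12], $\operatorname{Bi}-H$ and its derivative are $O(1+|z|+e^z)$ on $\mathbb R$. In $L^2(0,\infty)$ put
$$b_u=\omega^{1/2}\operatorname{Bi}(u-\zeta)\mathbf 1_{(0,T)},\qquad h_u=(\mu\varepsilon\sqrt\zeta)^{1/2}H(u-\zeta),\qquad \mathcal H_s=\int_{-\infty}^sh_u\otimes h_u\,du .$$
For $0\le u\le s$, the vectors $b_u$ and $\partial_ub_u$ have norm at most $\Lambda$. They differ from $h_u$ and $\partial_uh_u$ by $O(\Lambda\varepsilon^{1/2}e^s)=O(\varepsilon^{1/3})$.

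View $\mathcal K_s$ as a symmetric operator on this space. By (4.6), $\mathcal K_s=\mathcal K_0+\int_0^sb_u\otimes b_u\,du$. Hence $\|\mathcal K_s-\mathcal H_s\|\le\Lambda\varepsilon^{1/3}$. With $G=(1+\mathcal K_s)^{-1}$,
$$\partial_s\log\det(1+\mathcal K_s)=\langle Gb_s,b_s\rangle,\qquad \partial_s^2\log\det(1+\mathcal K_s)=2\langle Gb_s,\partial_sb_s\rangle-\langle Gb_s,b_s\rangle^2 .$$
The same formulas hold for $\mathcal H_s$ with $h_s$. So replacing $\mathcal K_s$ by $\mathcal H_s$ changes both derivatives by $O(\varepsilon^{1/4})$.

**Step 2: the Fredholm series.** Write $\det(1+\mathcal H_s)=\sum_ne_n(s)$, where $e_n$ is the $n$-th elementary symmetric function of the eigenvalues. Integrating over $u$ and $\zeta$ and using Andréief's identity gives
$$e_n=\frac{1}{n!^2}\Big(\frac{\mu\varepsilon\Gamma(\frac32)}{\pi^2}\Big)^n\int_{[1,\infty)^{2n}}\det\Big[\frac1{v_i+v_j'}\Big]\det\Big[\frac1{(v_i+v_j')^{3/2}}\Big]\prod_ie^{s(v_i+v_i')-(v_i^3+v_i'^3)/3}\,dv\,dv' .$$
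Let $V$ denote the Vandermonde product. Each function $x^{-p}$ is the Laplace transform of a positive measure, so both determinants have the sign of $V(v)V(v')$. The integrand is therefore nonnegative.

It concentrates at $v_i=v_i'=\sqrt s$, on the scale $s^{-1/4}$. Near that point, Taylor expansion and the Hankel determinant $\det[(p)_{i+j}]_{i,j<n}=\prod_{j<n}j!\,(p)_j$ give
$$\det[(v_i+v_j')^{-p}]\sim V(v)V(v')\,(2\sqrt s)^{-np-n(n-1)}\prod_{j<n}\frac{(p)_j}{j!}.$$
We also have
$$\int_{\mathbb R^n}V(y)^2e^{-\sqrt s\,|y|^2}dy=n!\prod_{j<n}\sqrt\pi\,s^{-1/4}\,j!\,(2\sqrt s)^{-j}.$$
Apply Laplace's method. The corrections of relative order $s^{-3/4}$ are odd and integrate to zero. Each $s$-derivative inserts the factor $\sum(v_i+v_i')$. So for fixed $n\ge1$ and $m=0,1,2$,
$$\partial_s^me_n=(2n\sqrt s)^m\,\tau_0\cdots\tau_{n-1}\,\big(1+O(s^{-3/2})\big),\tag{A.1}$$
where
$$\tau_n=\frac{2\mu\varepsilon}\pi\,n!\,\Gamma\big(n+\tfrac32\big)(2\sqrt s)^{-6n-7/2}e^{\frac43s^{3/2}}=e^{2\vartheta_n}.$$

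**Step 3: the tail.** In $\mathcal S_N$ we have $\varepsilon e^{\frac43s^{3/2}}\lesssim s^{3N}$. Hence $\tau_N\lesssim s^{-7/4}$, and the same bound holds at $s+s^{-1/2}$.

Since $\mathcal H_s\ge0$, Newton's inequalities show that $e_{n+1}/e_n$ decreases in $n$. Positivity of the integrand gives $\partial_s^me_n(s)\le m!\,s^{m/2}e_n(s+s^{-1/2})$. Together with (A.1), these facts give
$$\sum_{n>N}\partial_s^me_n\lesssim s^{m/2-7/4}e_N .\tag{A.2}$$

**Step 4: factorization.** Let $\mathcal P=\prod_{n<N}(1+\tau_n)$. Since $\tau_{n+1}/\tau_n=O(s^{-3})$, the part of $\mathcal P$ of degree $n$ in the $\tau_j$ also satisfies (A.1). By (A.1) and (A.2),
$$\partial_s^m\det(1+\mathcal H_s)=\partial_s^m\mathcal P+O(s^{m/2-3/2})\,\mathcal P,\qquad m=0,1,2 .$$
So the first and second logarithmic derivatives of the determinant agree with those of $\mathcal P$ up to $O(s^{-1})$ and $O(s^{-1/2})$, respectively. Finally,
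$$\partial_s\log(1+\tau_n)=\sqrt s\,(1+\tanh\vartheta_n)+O(s^{-1}),\qquad \partial_s^2\log(1+\tau_n)=s\operatorname{sech}^2\vartheta_n+O(s^{-1/2}).$$
Substituting into (1.3) proves Theorem 1.2. ∎
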